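\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Sw}{\mathsf{S}}
\newcommand{\Hf}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pol}{PP}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

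\title{Recursions for all rational tropical descendant invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N10, 14N35, 14T90, 14M25}
\keywords{Tropical curves, descendant invariants, log Gromov--Witten theory}

\begin{abstract}
Blomme and Markwig found recursions for two families of non-stationary rational descendant log Gromov--Witten invariants of the plane: those with one insertion $\psi^kL$, and those with two insertions $\psi L$, where $L$ is a line. We prove an explicit recursion for the rational descendant log invariants of toric varieties, with no restriction on the dimension, the contact orders, the constraints or the powers of the $\psi$-classes. For toric surfaces we deduce a second recursion, whose only inputs are invariants with fewer markings. It allows any number of points and curves, each with any power of $\psi$. For the plane, the number of operations is polynomial in the degree and the number of markings when the number of distinct insertions is bounded.
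\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since Mikhalkin's work \cite{Mik}, many counts of algebraic curves have been identified with counts of tropical curves. For rational curves in toric varieties, the identification is known for general incidence and $\psi$-conditions. Formulas that evaluate the tropical counts are known in far fewer cases. This paper gives such formulas in general.

Let $X$ be a smooth projective toric variety of dimension $r$. Let $\mathbf v=(v_0,\dots,v_n)$ be vectors in $\ZZ^r$ with sum zero, each of which is zero or lies on a ray of the fan of $X$. They prescribe the contact orders of $n+1$ markings with the toric boundary.

\begin{defi}
For each $i$ with $v_i=0$, choose $\gamma_i\in A^*(X)$ and $k_i\geqslant0$. The associated \emph{rational descendant log Gromov--Witten invariant} is
\[
\int_{[\Mbar^{\log}_{0,\mathbf v}(X)]^{\mathrm{vir}}}\ \prod_{v_i=0}\psi_i^{k_i}\,\mathrm{ev}_i^*\gamma_i .
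\]
\end{defi}

Replacing the moduli space by its tropical version, and each $\gamma_i$ by the corresponding tropical cycle $\Xi_i\subset\RR^r$, gives a tropical intersection number (Definition \ref{def-inv}).

\begin{theo}[Correspondence theorem, \cite{GrA,MRu}]
The log invariant and the tropical intersection number are equal.
\end{theo}

For $X=\PP^2$ the constraints of interest are points $P$ and lines $L$. When $\psi$-classes occur only at points, the invariants are computed by the recursion of Markwig and Rau \cite{MRa} or by floor diagrams \cite{BGM}. Rau \cite{Rau} proved WDVV equations and topological recursions for more general targets, under conditions on the degree and the constraints. Gauss \cite{Gau} allowed one insertion $\psi L$. The closest work to ours is that of Blomme and Markwig \cite{BM}. They obtain recursions for $\ang{\psi^kL,P,\dots,P}_d$ and for $\ang{\psi L,\psi L,P,\dots,P}_d$. Their formulas are WDVV equations with correction terms, which come from curves that escape to infinity along a line and which are classified separately in the two cases.

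There are also general theorems that reduce these invariants to other theories: to integrals over double ramification cycles \cite{RUK}, to orbifold invariants of a sufficiently fine blow-up \cite{BNR}, or to sums over strata of log moduli spaces \cite{Joh}. So the invariants are known to be computable in principle. Our aim, as in \cite{BM}, is an explicit recursion. We prove two.

\begin{enumerate}
\item Theorem \ref{thm-main} computes \emph{every} rational tropical descendant invariant. The dimension, the degree, the constraints and the powers of $\psi$ are arbitrary, and conditions may also be placed on the non-contracted ends. The recursion runs over rational numbers indexed by a set of ends and a chamber of $\RR^r$. For $\PP^2$ we bound its cost in Corollary \ref{cor-cost}.
\item Theorem \ref{thm-plane} treats toric surfaces, in any degree and with any number of insertions $\psi^kP$ and $\psi^kC$, where $C$ is a tropical curve. It expresses such an invariant through invariants of the same kind with fewer insertions. In particular it computes all the numbers $\ang{\psi^{k_1}\Xi_1,\dots,\psi^{k_m}\Xi_m}_d$ with $\Xi_i\in\{L,P\}$, which include both families of \cite{BM}.
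\end{enumerate}

We do not classify curves at infinity. We write the constraints as piecewise polynomials and push them forward to $\Mbar_{0,n+1}$ one edge at a time. A shift of variables then removes the $\psi$-classes that this produces on one side of each edge.

Several ingredients come from elsewhere. The push-forward is a form of Brion's formula \cite{Bri}, and push-forwards of this kind are used in \cite{Joh}. Slicing polytopes to study it is the idea behind fibre polytopes \cite{BS}. Lemma \ref{lem-cone} is Givental's description of the genus zero theory of a point \cite{Giv04}. The shift of variables is modelled on big $I$-functions \cite{CK}, and the resulting formula resembles the localization recursions of \cite{Giv96}. The series $W^\sigma$ in Theorem \ref{thm-plane} are modelled on Gross's perturbed potential \cite{GrM}. Overholser \cite{Ove} added point descendants to that potential, and pointed to further non-stationary descendants as a difficulty. For simple point conditions in any degree, a recursion obtained by sending one point to infinity appears in \cite[\S7]{LP}.

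Section \ref{sec-trop} collects what we need on moduli spaces and piecewise polynomials. Section \ref{sec-trees} defines the invariants and writes them as sums over trees. The two recursions are proved in Sections \ref{sec-main} and \ref{sec-plane}, and each is followed by computations.

\section{Tropical stable maps and piecewise polynomials}\label{sec-trop}

\subsection{Moduli spaces}

Fix $n\geqslant2$ and $v_0,\dots,v_n\in\ZZ^r$ with sum zero. Write $[n]=\{1,\dots,n\}$ and $v_I=\sum_{i\in I}v_i$. An end $i$ with $v_i=0$ is \emph{contracted}. We always assume that some end is contracted.

Let $\M$ be the moduli space of parametrized rational tropical curves in $\RR^r$ with labelled ends of slopes $v_0,\dots,v_n$. The position of any contracted end identifies $\M$ with $\RR^r\times\M_{0,n+1}$, a balanced fan of dimension $r+n-2$ with all weights $1$ \cite{GKM}.

We root each curve at the end $0$. A bounded edge is named by the set $B\subsetneq[n]$ of ends that it separates from the root. Its slope, pointing away from the root, is $v_B$. Its length $l_B$ is a function on $\M$, equal to zero on curves without this edge. A combinatorial type $\Gamma$ is identified with its set of bounded edges. If $p_i\in\RR^r$ is the position of the vertex adjacent to the end $i$, then
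\begin{equation}\label{eq-pos}
p_i=p_0+\sum_{B\ni i}l_Bv_B .
\end{equation}
The closed cone of type $\Gamma$ is $\RR^r\times\RR_{\geqslant0}^\Gamma$, with lattice coordinates $p_0$ and $(l_B)_{B\in\Gamma}$.

\subsection{Intersection numbers}\label{subsec-int}

Let $\mathcal X$ be $\M$ or some $\RR^s$. We denote by $\Pol(\mathcal X)$ the graded ring of continuous functions that are polynomial on each cone of some rational subdivision of $\mathcal X$. The polynomial giving $F$ on a maximal cone $\sigma$ is written $F^\sigma$. If $\sigma$ is a maximal cone of a unimodular subdivision, let $\phi_\sigma$ be the product of the linear forms dual to its generators. Let $\Phi_\sigma\in\Pol(\mathcal X)$ be equal to $\phi_\sigma$ on $\sigma$ and to $0$ elsewhere. We use the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item The ring $\Pol(\mathcal X)$ is generated by piecewise linear functions. The intersection product of \cite{AR} extends to it and gives a linear form $F\mapsto\deg(F\cdot\mathcal X)$. This form vanishes in degrees other than $\dim\mathcal X$, vanishes on multiples of linear functions, and is $1$ on each $\Phi_\sigma$. These properties determine it, because the $\Phi_\sigma$ span the part of degree $\dim\mathcal X$ modulo multiples of linear functions \cite{Bri,Fra}.
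\item Every tropical cycle in $\RR^r$ is rationally equivalent to a fan \cite{AHR}, and every fan cycle is of the form $f\cdot\RR^r$ with $f\in\Pol(\RR^r)$ \cite{FS,Fra}.
\item Let $R$ be the ring of functions on $\M_{0,n+1}$ generated by the $l_B$. Sending $l_B$ to the boundary divisor $D_B$ defines a ring homomorphism $R\to A^*(\Mbar_{0,n+1})_\RR$ that kills linear functions \cite{Kee}. The tropical class $\psi_i$ is cut out by the sum of the lengths of the edges separating $i$ from two fixed other ends, and this function is sent to the usual class $\psi_i$ \cite{KM,Rau}.
\end{enumerate}

\subsection{Push-forward along a line}

Let $g(l)$ be a continuous function on $\RR$, given by polynomials $g_0,\dots,g_q$ on the successive intervals cut out by $l_1<\dots<l_q$. Put
\[
\I_l\,g=\sum_{j=1}^q\frac{g_j(x)-g_{j-1}(x)}{x-l_j}\in\RR[x].
\]
Clearly $\I_l(lg)=x\,\I_lg$. For $F(\xi,l)\in\Pol(\RR^s\times\RR)$, we define $\I_lF$ by applying this to each $\xi$.

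\begin{lem}\label{lem-int}
We have $\I_lF\in\Pol(\RR^s)[x]$, and $\I_l$ lowers the total degree by one. The operators attached to different coordinates commute. Let $\I\colon\Pol(\RR^s)\to\RR[\lambda_1,\dots,\lambda_s]$ be their composite over all coordinates, with the new variables named $\lambda_j$. If $F$ is polynomial on the maximal cones $\sigma$ of a complete unimodular fan, then
\begin{equation}\label{eq-loc}
\I F=\sum_\sigma\frac{F^\sigma(\lambda)}{\phi_\sigma(\lambda)} .
\end{equation}
\end{lem}

\begin{proof}
Every piecewise linear function is a difference of convex ones. By (F1) and polarization, the powers of the support functions $h_Q$ of rational polytopes $Q$ span $\Pol$. So we may take $F=e^{h_Q}$, read degree by degree.

Let $Q_a$ be the slice of $Q$ on which the coordinate dual to $l$ equals $a$. Fix $\xi$ and put $\chi(a)=h_{Q_a}(\xi)$. This is a concave piecewise affine function on an interval, say with slope $-l_j$ on $[a_{j-1},a_j]$. The function $h_Q(\xi,l)=\max_a(\chi(a)+al)$ has breakpoints $l_j$ and affine pieces $\chi(a_j)+a_jl$. Hence
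\[
\I_l\,e^{h_Q}=\sum_j\frac{e^{\chi(a_j)+a_jx}-e^{\chi(a_{j-1})+a_{j-1}x}}{x-l_j}=\int e^{ax}\,e^{h_{Q_a}(\xi)}\,da ,
\]
where the integral is over the non-empty slices. These slices have finitely many normal fans. So in each degree the integrand stays in a finite-dimensional space of piecewise polynomials, which proves the first sentence.

For the same reason we can apply further operators under the integral sign. We get the same formula with slices in several coordinates, and it does not depend on their order.

In particular $\I e^{h_Q}=\int_Qe^{\ang{a,\lambda}}da$, so $\I$ is equivariant under $GL_s(\ZZ)$. Since $\I_l\max(l,0)=1$, we get $\I\Phi_\sigma=1$ for every unimodular $\sigma$. Let $\Pi$ be the product of the equations of all walls of the fan. Then $\Pi F=\sum_\sigma(\Pi F^\sigma/\phi_\sigma)\Phi_\sigma$, with polynomial coefficients. As $\I$ is linear over polynomials, \eqref{eq-loc} follows.
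\end{proof}

For a function $g$ on $\RR_{\geqslant0}$, put $\I^+_lg=\I_l\,g(\max(l,0))$. The definition gives
\begin{equation}\label{eq-half}
\I_l^+(lg)=g(0)+x\,\I^+_lg .
\end{equation}

\begin{defi}
For $v\in\ZZ^r$ and $f\in\Pol(\RR^r)$, define $\Sw_v(x)f\in\Pol(\RR^r)[x]$ by $(\Sw_v(x)f)(\xi)=\I^+_lf(\xi+lv)$.
\end{defi}

Suppose that $f$ is polynomial on the chambers of a hyperplane arrangement. For generic $\xi$, the half-line $\xi+\RR_{\geqslant0}v$ passes through chambers $\sigma_0,\dots,\sigma_q$, crossing one hyperplane $\{\ell_j=0\}$ between $\sigma_{j-1}$ and $\sigma_j$. It does so at $l=-\ell_j(\xi)/\ell_j(v)$. Therefore, near $\xi$,
\begin{equation}\label{eq-sweep}
(\Sw_v(x)f)(\xi)=\frac{f^{\sigma_0}(\xi+xv)-f^{\sigma_0}(\xi)}{x}+\sum_{j=1}^q\ell_j(v)\,\frac{f^{\sigma_j}-f^{\sigma_{j-1}}}{\ell_j}(\xi+xv).
\end{equation}

\section{Descendant invariants as sums over trees}\label{sec-trees}

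\subsection{The invariants}

A \emph{constraint} at the end $i$ is a homogeneous $f_i\in\Pol(\RR^r)$, with rational coefficients, that is invariant under translation by $\RR v_i$. By (F2), this covers every tropical cycle $\Xi_i$ in $\RR^r/\RR v_i$. We write $\Xi_i$ or $f_i$ interchangeably.

\begin{defi}\label{def-inv}
The \emph{rational tropical descendant invariants} are the numbers
\[
\ang{\psi^{k_0}f_0,\dots,\psi^{k_n}f_n}_{\mathbf v}=\deg\Big(\prod_{i=0}^n\psi_i^{k_i}\,f_i(p_i)\cdot\M\Big).
\]
They vanish unless $\sum_i(k_i+\deg f_i)=r+n-2$. A non-contracted end with $f_i=1$ and $k_i=0$ is called \emph{free}.
\end{defi}

\begin{expl}
Curves of degree $d$ in $\PP^2$ have $d$ free ends in each of the directions $e_1=(-1,0)$, $e_2=(0,-1)$ and $e_3=(1,1)$. The line $L$ is cut out by $\max(0,\xi_1,\xi_2)$, and the point $P$ by its square. As in \cite{BM}, the subscript $d$ means that we omit the free ends and divide by $(d!)^3$. Unlike \cite{BM}, we write out all point conditions.
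\end{expl}

\subsection{The contribution of a vertex}

Let $\m$ be a nilpotent ideal in a commutative $\QQ$-algebra. For $t=\sum_kt_kz^k\in\m[z]$, put
\[
\J[t]=\sum_{m\geqslant2}\frac1{m!}\int_{\Mbar_{0,m+1}}\frac{t(-\psi_1)\cdots t(-\psi_m)}{z-\psi_0}\ \in\ z^{-1}\m[z^{-1}].
\]
Recall that $\int_{\Mbar_{0,m+1}}\prod\psi_i^{a_i}=(m-2)!/\prod a_i!$ when $\sum a_i=m-2$.

\begin{lem}\label{lem-cone}
Let $T(s)=\sum_kt_k(-s)^k/k!$, and let $u\in\m$ be the unique solution of $u=T(u)$.
\begin{enumerate}[label=(\roman*)]
\item The coefficient of $z^{-k-1}$ in $\J[t]$ is $\int_0^u\frac{s^k}{k!}(T(s)-s)\,ds$.
\item Let $J\in z^{-1}\m[z^{-1}]$. Then $J=\J[t]$ if and only if $z+t+J=ze^{\omega/z}$ for some $\omega\in\m[z]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The coefficient is $\sum_{m\geqslant2}\frac1{m(m-1)}[s^{m-2}]\frac{s^k}{k!}T^m$. Let $u_\theta$ solve $u_\theta=\theta T(u_\theta)$, and put $G(\theta)=\int_0^{u_\theta}\frac{s^k}{k!}(\theta T-s)\,ds$. Then $G(0)=0$ and $G'(\theta)=\int_0^{u_\theta}\frac{s^k}{k!}T\,ds$. Lagrange inversion gives
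\[
G'(\theta)=\sum_{m\geqslant2}\frac{\theta^{m-1}}{m-1}\,[s^{m-2}]\frac{s^k}{k!}T^m .
\]
So the coefficient is $G(1)$.

(ii) Suppose that $z+t+J=ze^{\omega/z}$. Put $u'=\omega(0)$ and write $ze^{\omega/z}=e^{u'/z}\sum_{j\geqslant1}c_jz^j$. Multiplying by $e^{-s/z}$ and taking the coefficient of $z^0$ gives
\[
T(s)-s=\sum_{j\geqslant1}c_j\frac{(u'-s)^j}{j!}.
\]
Thus $u'=u$, and the integral in (i) equals $\sum_jc_ju^{j+k+1}/(j+k+1)!$. This is the coefficient of $z^{-k-1}$ in $ze^{\omega/z}$, so $J=\J[t]$. For the converse, it is enough to note that every $t$ is the polynomial part of $ze^{\omega/z}-z$ for some $\omega$. One finds $\omega$ successively modulo the powers of $\m$.
\end{proof}

\subsection{The sum over trees}

Let $A=\QQ[\eps_1,\dots,\eps_n]/(\eps_1^2,\dots,\eps_n^2)$ and $\eps_I=\prod_{i\in I}\eps_i$. From now on $\m$ is the ideal generated by the $\eps_i$, and $[\,\cdot\,]_I$ is the coefficient of $\eps_I$. Subsets $I\subset[n]$ are non-empty, and $\Res_y$ is the coefficient of $y^{-1}$.

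Define $t=\sum t_I(z)\eps_I$ and $K=\sum K_I(z)\eps_I$, with coefficients in $\Pol(\RR^r)$, by
\begin{equation}\label{eq-tK}
K=\J[t],\qquad t_{\{i\}}=(-z)^{k_i}f_i,\qquad t_I(z)=\Res_y\Sw_{v_I}(z-y)K_I(y)\quad(|I|\geqslant2).
\end{equation}
The coefficient $K_I$ is a sum over the partitions of $I$ into at least two blocks. So \eqref{eq-tK} is an inductive definition, and $K_I$ depends only on the ends in $I$.

\begin{prop}\label{prop-trees}
We have
\[
\ang{\psi^{k_0}f_0,\dots,\psi^{k_n}f_n}_{\mathbf v}=\Res_y\ y^{k_0}\,\I\big(f_0K_{[n]}(y)\big)\big|_{\lambda=yv_0}.
\]
\end{prop}

\begin{proof}
\textbf{Step 1: a push-forward.} Let $F\in\Pol(\M)$, and let $F_\Gamma$ be its restriction to the cone of type $\Gamma$. Let $\I$ act on the coordinates $p_0$. Let $x_B$ be the variable produced by $\I^+_{l_B}$, and regard it as the generator $l_B$ of $R$. Summing over all types, put
\[
\overline F=\sum_\Gamma\Big(\prod_{B\in\Gamma}x_B\Big)\,\I\prod_{B\in\Gamma}\I^+_{l_B}\,F_\Gamma\ \in R[\lambda].
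\]
This operation lowers the degree by $r$. By \eqref{eq-half}, the restriction of $\overline F$ to the cone of $\M_{0,n+1}$ of type $\Gamma$ is
\[
\I\prod_{B\in\Gamma}\I^+_{l_B}\Big(F_\Gamma\prod_{B\in\Gamma}l_B\Big).
\]
Using \eqref{eq-half} again, we get $\overline{l_BF}=x_B\overline F$. We also have $\overline{\ell(p_0)F}=\ell(\lambda)\overline F$ for every linear form $\ell$.

Let $\sigma$ be a maximal cone of a unimodular subdivision of $\M$, contained in the cone of a trivalent type $\Gamma$. Then $\Phi_\sigma$ vanishes on the cones of all other types, including the proper faces of the cone of $\Gamma$. Lemma \ref{lem-int} therefore gives $\overline{\Phi_\sigma}=\prod_{B\in\Gamma}x_B$.

\textbf{Step 2: the degree.} We claim that
\begin{equation}\label{eq-deg}
\deg(F\cdot\M)=\int_{\Mbar_{0,n+1}}\overline F\,\big|_{x_B=D_B,\ \lambda=\psi_0v_0}.
\end{equation}
We check the properties in (F1) for the right side. It vanishes in the wrong degrees, and it is $1$ on each $\Phi_\sigma$. By (F3), it kills the multiples of linear functions on $\M_{0,n+1}$. The other linear functions on $\M$ are spanned by the coordinates of $p_j$, for one contracted end $j$. If $v_0=0$, we take $j=0$, and $p_0$ is sent to $0$. Otherwise, by \eqref{eq-pos}, $p_j$ is sent to
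\[
\psi_0v_0+\sum_{B\ni j}D_Bv_B=\psi_0v_0+\sum_{i\neq0,j}v_i\sum_{B\ni i,j}D_B=\psi_0\sum_{i=0}^nv_i=0 .
\]
This proves \eqref{eq-deg}.

\textbf{Step 3: factorization.} Take $F=\prod_i\psi_i^{k_i}f_i(p_i)$. The $\psi$-classes lie in $R$, so they come out of the push-forward. For a fixed type $\Gamma$, apply the operators $\I^+_{l_B}$ to $\prod_if_i(p_i)$ in order of increasing $|B|$. When we reach $B$, the factors with $i\in B$ have become a single function of $p+l_Bv_B$, where $p$ is the position of the vertex of the edge $B$ nearer to the root. No other factor depends on $l_B$. So $\I^+_{l_B}$ acts on that function as $\Sw_{v_B}(x_B)$.

In \eqref{eq-deg}, the factor $\prod_{B\in\Gamma}D_B$ restricts the integral to the stratum of $\Gamma$, which is the product of the moduli spaces of its vertices. On this stratum $D_B=-\psi'-\psi''$, where $\psi'$ is the class of the half-edge nearer to the root and $\psi''$ that of the other half-edge. Now set $z=-\psi'$, and use $g(\psi'')=\Res_yg(y)/(y-\psi'')$. By induction on $|B|$, the sum over all subtrees with ends $B$ attached through the edge $B$ is $t_B(-\psi')$. The vertex adjacent to the end $0$ then gives the stated formula.
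\end{proof}

\section{A recursion in any dimension}\label{sec-main}

In this section we label the ends so that $v_0=0$.

\subsection{A shift of variables}

Let $\Theta$ be the linear operator on $A[\lambda][z^{\pm1}]$ given by
\[
\Theta\big(g(\lambda,z)\,\eps_I\big)=g(\lambda-zv_I,z)\,\eps_I ,
\]
and by the identity on the terms without $\eps$. It is not multiplicative, but it has the following property.

\begin{lem}\label{lem-shift}
The operator $\Theta$ preserves the set of elements $ze^{\omega/z}$ with $\omega\in\m[\lambda][z]$.
\end{lem}

\begin{proof}
Let $\nabla_a$ be the derivation of $A$ that multiplies $\eps_I$ by the $a$-th coordinate of $v_I$. Put $\Theta_\theta=\exp(-\theta z\sum_a\nabla_a\partial_{\lambda_a})$, so that $\Theta=\Theta_1$. Then $\omega_\theta=z\log(\Theta_\theta e^{\omega/z})$ is a polynomial in $\theta$, and
\[
\partial_\theta\omega_\theta=-\sum_a\big(z\,\nabla_a\partial_{\lambda_a}\omega_\theta+\nabla_a\omega_\theta\cdot\partial_{\lambda_a}\omega_\theta\big).
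\]
By induction on the power of $\theta$, no negative power of $z$ occurs in $\omega_\theta$.
\end{proof}

\subsection{The formula and its proof}

A \emph{step function} assigns an element of $\QQ(\lambda_1,\dots,\lambda_r)$ to each chamber of a finite arrangement of rational linear hyperplanes in $\RR^r$. We identify step functions that agree on a common refinement. A piecewise polynomial $f$ gives the step function $\sigma\mapsto f^\sigma(\lambda)$.

\begin{theo}\label{thm-main}
Define step functions $\mu_I$ and $J_{I,k}$, for $I\subset[n]$ and $k\geqslant0$, as follows. Put $\mu_{\{i\}}^\sigma=f_i^\sigma(\lambda)$ and $J_{\{i\},k}=0$. For $|I|\geqslant2$, put
\[
\boxed{\begin{aligned}
J_{I,k}^\sigma&=\sum_{\pi}\frac{(|\pi|-2)!}{k!\,\prod_{\{i\}\in\pi}k_i!}\ \prod_{B\in\pi}\mu_B^\sigma ,\\
\mu_I^{\sigma_0}&=\sum_{j=1}^q\ \sum_{k\geqslant0}\Big(\frac{\ell_j(v_I)}{\ell_j(\lambda)}\Big)^{k+1}\big(J_{I,k}^{\sigma_j}-J_{I,k}^{\sigma_{j-1}}\big),
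\end{aligned}}
\]
where
\begin{itemize}[label=-]
\item $\pi$ runs over the set partitions of $I$ whose number of blocks is $|\pi|=k+2+\sum_{\{i\}\in\pi}k_i$;
\item $\sigma_0,\dots,\sigma_q$ are the successive chambers met by the half-line $\xi+\RR_{\geqslant0}v_I$, for generic $\xi\in\sigma_0$, and $\{\ell_j=0\}$ is the hyperplane between $\sigma_{j-1}$ and $\sigma_j$.
\end{itemize}
Then all $\mu_I^\sigma$ and $J^\sigma_{I,k}$ are polynomials in $\lambda$. If $\sum_i(k_i+\deg f_i)=r+n-2$, then
\[
\boxed{\ang{\psi^{k_0}f_0,\dots,\psi^{k_n}f_n}_{\mathbf v}=\sum_\sigma\frac{f_0^\sigma(\lambda)\,J^\sigma_{[n],k_0}}{\phi_\sigma(\lambda)},}
\]
where $\sigma$ runs over the maximal cones of any sufficiently fine complete unimodular fan. If $f_0$ is a point constraint, the invariant is simply $J^\sigma_{[n],k_0}$, for any $\sigma$.
\end{theo}

\begin{rem}\label{rem-main}
We add three comments on how to read the formula.
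\begin{itemize}[label=$\ast$]
\item Superfluous hyperplanes contribute zero. Given an arrangement for the $J_{I,k}$, one obtains an arrangement for $\mu_I$ by adding the hyperplanes spanned by $v_I$ and an intersection of codimension two. If $v_I=0$ and $|I|\geqslant2$, then $\mu_I=0$.
\item For $r=2$ one fan is enough. Take a complete unimodular fan $\Sigma$ on which the $f_i$ are polynomial and whose rays contain all non-zero $\pm v_I$. A half-line from a sector $\sigma$ in direction $v_I$ crosses exactly the rays between $\sigma$ and $v_I$. So all the step functions are constant, and all $t_I$ and $K_I$ are polynomial, on the sectors of $\Sigma$.
\item We may replace $\lambda$ from the start by a rational vector outside the hyperplanes that occur. The recursion is then a recursion between rational numbers.
\end{itemize}
\end{rem}

\begin{proof}
Take an arrangement on whose chambers all $t_I$ and $K_I$ are polynomial, and write these polynomials as $t_I^\sigma(\lambda,z)$ and $K_I^\sigma(\lambda,z)$. We show that the boxed quantities are the coefficients of
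\[
\Psi^\sigma=\Theta(z+t^\sigma+K^\sigma).
\]

\textbf{Step 1: the coefficients of $\Psi^\sigma$.} Since $f_i$ is invariant under $\RR v_i$, we have $[\Psi^\sigma]_{\{i\}}=(-z)^{k_i}f_i^\sigma(\lambda)$.

Let $|I|\geqslant2$ and $v=v_I$. By \eqref{eq-tK}, we compute $t_I^{\sigma_0}(\lambda-zv,z)$ by substituting $\xi=\lambda-zv$ and $x=z-y$ in the polynomial \eqref{eq-sweep}. Then $\xi+xv=\lambda-yv$ does not involve $z$. Put
\[
Q_j(y)=\frac{K_I^{\sigma_j}-K_I^{\sigma_{j-1}}}{\ell_j}(\lambda-yv,y)\in\QQ[\lambda][y^{\pm1}].
\]
We obtain
\[
t_I^{\sigma_0}(\lambda-zv,z)=\Res_y\frac{K_I^{\sigma_0}(\lambda-yv,y)-K_I^{\sigma_0}(\lambda-zv,y)}{z-y}+\sum_j\ell_j(v)\Res_yQ_j .
\]
Expand $1/(z-y)$ in powers of $y$. For a Laurent polynomial $g$, the residue of $g(y)/(z-y)$ is the part $g(z)_{<0}$ with negative exponents. So the first residue is $K_I^{\sigma_0}(\lambda-zv,z)_{<0}-K_I^{\sigma_0}(\lambda-zv,z)$. Here we used that $K_I$ has only negative powers of its second argument. It follows that $[\Psi^\sigma]_I=\tilde\mu_I^\sigma+\tilde J_I^\sigma(z)$, where
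\begin{equation}\label{eq-mures}
\tilde\mu_I^{\sigma_0}=\sum_j\ell_j(v)\Res_yQ_j ,\qquad\tilde J_I^\sigma(z)=K_I^\sigma(\lambda-zv,z)_{<0}.
\end{equation}
Both are polynomial in $\lambda$, and $\tilde\mu_I^\sigma$ does not depend on $z$.

\textbf{Step 2: the first equation.} By Lemmas \ref{lem-cone}(ii) and \ref{lem-shift}, $\Psi^\sigma$ is of the form $ze^{\omega/z}$. A second use of Lemma \ref{lem-cone}(ii) gives
\begin{equation}\label{eq-Jcone}
\sum_{|I|\geqslant2}\tilde J_I^\sigma\eps_I=\J\Big[\sum_i(-z)^{k_i}f_i^\sigma\eps_i+\sum_{|I|\geqslant2}\tilde\mu_I^\sigma\eps_I\Big].
\end{equation}
Write $\tilde J_I=\sum_k\tilde J_{I,k}z^{-k-1}$. The coefficient of $\eps_Iz^{-k-1}$ in \eqref{eq-Jcone} is the first boxed equation for $\tilde J$ and $\tilde\mu$.

\textbf{Step 3: the second equation.} We have
\[
\tilde J_I^{\sigma_j}-\tilde J_I^{\sigma_{j-1}}=\big((\ell_j(\lambda)-z\ell_j(v))Q_j(z)\big)_{<0}
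=(\ell_j(\lambda)-z\ell_j(v))\,Q_j(z)_{<0}+\ell_j(v)\Res_yQ_j .
\]
At $z=\ell_j(\lambda)/\ell_j(v)$ only the last term remains. Summing over $j$ and using \eqref{eq-mures} gives the second boxed equation. By induction on $|I|$, we conclude that $\tilde\mu=\mu$ and $\tilde J=J$.

\textbf{Step 4: the invariant.} Since $v_{[n]}=0$, equation \eqref{eq-mures} shows that $J_{[n],k}$ is the coefficient of $z^{-k-1}$ in $K_{[n]}$. In particular it is a continuous piecewise polynomial. Proposition \ref{prop-trees} gives
\begin{equation}\label{eq-root}
\ang{\psi^{k_0}f_0,\dots,\psi^{k_n}f_n}_{\mathbf v}=\I(f_0J_{[n],k_0})\big|_{\lambda=0}=\deg(f_0J_{[n],k_0}\cdot\RR^r),
\end{equation}
where the second equality follows from (F1). By the recursion, $J_{I,k}$ is homogeneous of degree $k+2+\sum_{i\in I}(k_i+\deg f_i-1)$. So $f_0J_{[n],k_0}$ has degree $r$, its image under $\I$ is a constant, and \eqref{eq-loc} gives the formula. If $f_0$ is a point constraint, then $J_{[n],k_0}$ is itself a constant, equal to \eqref{eq-root}.
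\end{proof}

\subsection{Using the formula}

\begin{expl}
We count lines through two points. The ends $1,2,3$ are free, with slopes $e_1,e_2,e_3$. The ends $0$ and $4$ carry points, and we take $f_4=\min(0,\xi_1)\min(0,\xi_2)$. A set of two or more free ends has $\mu_I=0$, so the invariant is $J_{[4],0}=\mu_{124}+\mu_{134}+\mu_{234}$.

We have $\mu_4=\lambda_1\lambda_2$ on the third quadrant, $\mu_{14}=-\lambda_2$ on the fourth and $\mu_{24}=-\lambda_1$ on the second. Each is zero elsewhere, and $\mu_{34}$ is supported on the third quadrant. Take $0<\xi_2<\xi_1$. The half-lines in directions $v_{134}$ and $v_{234}$ stay in the first quadrant, so $\mu_{134}=\mu_{234}=0$. The half-line in direction $v_{124}=(-1,-1)$ enters the fourth quadrant and then the third. Since $J_{124,0}=\mu_{14}+\mu_{24}$ and $J_{124,1}=\mu_4$, we find
\[
\mu_{124}=\frac{-1}{\lambda_2}(-\lambda_2)+\Big(\frac{-1}{\lambda_1}\lambda_2+\frac1{\lambda_1^2}\lambda_1\lambda_2\Big)=1 .
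\]
\end{expl}

\begin{coro}\label{cor-cost}
Consider an invariant of $\PP^2$ of degree $d\geqslant1$ with $n+1$ ends in total, and with insertions $\psi^k\Xi$ where $\Xi\in\{\RR^2,L,P\}$. Suppose that the distinct insertions occur $m_1,\dots,m_s$ times. Then the invariant can be computed with
\[
O\Big(d^8n^2\prod_{j=1}^s(m_j+1)^2\Big)
\]
arithmetic operations in $\QQ$. This is polynomial in $n$ for bounded $s$, and it is $e^{O(\sqrt n)}$ in all cases.
\end{coro}

\begin{proof}
The primitive vectors in $[-d,d]^2$ span a unimodular fan with $O(d^2)$ sectors, as required in Remark \ref{rem-main}. We can take $\lambda=(1,d+1)$.

The numbers $\mu_I^\sigma$ and $J_{I,k}^\sigma$ depend only on how many ends of each kind $I$ contains. There are at most $\nu=(d+1)^3\prod(m_j+1)$ possibilities. For each sector and each possibility, record the sum of $\prod\mu_B^\sigma/\prod_{\{i\}\in\pi}k_i!$ over the partitions with given $|\pi|\leqslant n$ and given $\sum_{\{i\}\in\pi}k_i\leqslant n$. Splitting off one block expresses each such sum with $|\pi|\geqslant2$ through at most $\nu$ products of earlier ones, with binomial weights. The second equation is a running sum over the sectors. The total cost is $O(d^2n^2\nu^2)$.

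Finally, $\sum k_i\leqslant\dim\M=n$. For each of the three constraints, a sub-multiset of the positive exponents is a partition of an integer at most $n$. Hence $\nu=e^{O(\sqrt n)}$.
\end{proof}

We claim no such bound for $r\geqslant3$, where the arrangements keep growing during the recursion.

\section{A recursion between the invariants of toric surfaces}\label{sec-plane}

Let $r=2$. We assume that the non-contracted ends are free, and that each contracted end carries $\psi^{k_i}\Xi_i$, where $\Xi_i$ is a point or a tropical curve. The slopes are arbitrary. We now pass to the limit $\lambda\to0$ in Theorem \ref{thm-main}. The individual terms have poles there, so we first sum them in closed form.

\subsection{Commuting flows}

Let $\partial$ be a derivation of a commutative $\QQ$-algebra that preserves a nilpotent ideal $\m$. Let $a(s)$ be a polynomial with coefficients in $\ker\partial$ and with $a(0)\in\m$. For $W\in\m$, define the finite sum
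\[
\Hf_a(W)=\sum_{j\geqslant0}\frac{\partial^j}{j!}\int_0^Wa(s)^j\,ds .
\]
The next lemma is the classical fact that the dispersionless KdV flows commute.

\begin{lem}\label{lem-hopf}
Let $b(s)$ be a polynomial with coefficients in $\ker\partial$, and let $c\in\m\cap\ker\partial$.
\begin{enumerate}[label=(\roman*)]
\item The difference $\int_0^{\Hf_a(W)}b\,ds-\int_0^Wb\,ds$ lies in the image of $\partial$.
\item If $b(0)\in\m$, then $\Hf_b\circ\Hf_a=\Hf_{a+b}$.
\item We have $\Hf_a(W)=c+\Hf_{a(s+c)}(W-c)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W_\theta$ be the formal solution of $\partial_\theta W_\theta=a(W_\theta)\,\partial W_\theta$ with initial value $W$. Then $\partial_\theta\int_0^{W_\theta}b\,ds=\partial\int_0^{W_\theta}ab\,ds$. Taylor's formula gives
\[
\int_0^{W_\theta}b\,ds=\sum_j\frac{\theta^j\partial^j}{j!}\int_0^Wa^jb\,ds .
\]
Taking $b=1$ shows that $W_\theta=\Hf_{\theta a}(W)$, and (i) follows at $\theta=1$. Applying the same identity to the powers of $b$ and using the binomial theorem gives (ii). For (iii), split each integral at $c$ and note that $\partial$ kills $\int_0^ca^j\,ds$.
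\end{proof}

\subsection{The formula and its proof}

Choose a contracted end and label it $0$. Let $\Sigma$ be a fan as in Remark \ref{rem-main}, and identify its rays with their primitive generators $\rho$. If $\Xi_i$ is a curve, let $w_i(\rho)$ be the total weight of its ends in direction $\rho$. For all other $i$, put $w_i(\rho)=0$.

For $I\subset[n]$ with $v_I\neq0$, let $N_I$ be the invariant formed by the ends in $I$, with their insertions, and one more free end of slope $-v_I$. If $I$ has no contracted end, put $N_I=0$. To each ray we attach the polynomial
\[
a_\rho(s)=\sum_{m\geqslant1}\ \sum_{I:\ v_I=-m\rho}m\,N_I\,\eps_I+\sum_{i=1}^nw_i(\rho)\,\frac{s^{k_i}}{k_i!}\,\eps_i .
\]

To each sector $\sigma$ we attach an element $W^\sigma=\sum_IW_I^\sigma\eps_I$ of $\m$, by the following rules.
\begin{itemize}[label=-]
\item If $v_I=0$, then $W_I^\sigma=0$.
\item If $v_I\neq0$ lies on a ray of $\sigma$, then $W_I^\sigma=1$ for $|I|=1$ and $W_I^\sigma=0$ for $|I|\geqslant2$.
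\item If $\sigma$ and $\sigma'$ share the ray $\rho$, and $v_I$ points across $\rho$ from $\sigma$ into $\sigma'$, then
\begin{equation}\label{eq-wall}
\boxed{W_I^\sigma=\Big[\int_0^{W^{\sigma'}}\exp\big(|\det(\rho,v_I)|\,a_\rho(s)\big)\,ds\Big]_I .}
\end{equation}
\end{itemize}
The right side of \eqref{eq-wall} is $W_I^{\sigma'}$ plus terms that involve only proper subsets of $I$. So, by induction on $|I|$, the rules give $W_I^\sigma$ for every $\sigma$ as we turn from $v_I$ to $-v_I$ on either side.

\begin{theo}\label{thm-plane}
Let $C$ be a tropical curve, cut out up to rational equivalence by a piecewise linear function $f_C\in\Pol(\RR^2)$. For every $k\geqslant0$,
\[
\boxed{\begin{aligned}
\ang{\psi^kP,\psi^{k_1}\Xi_1,\dots,\psi^{k_n}\Xi_n}_{\mathbf v}&=\Big[\frac{(W^\sigma)^{k+2}}{(k+2)!}\Big]_{[n]},\\
\ang{\psi^kC,\psi^{k_1}\Xi_1,\dots,\psi^{k_n}\Xi_n}_{\mathbf v}&=\sum_\rho f_C(\rho)\Big[\int_0^{W^{\sigma(\rho)}}\frac{s^k}{k!}\,a_\rho(s)\,ds\Big]_{[n]} .
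\end{aligned}}
\]
Here $\sigma$ is any sector, and $\sigma(\rho)$ is either of the two sectors adjacent to $\rho$. Each $N_I$ on the right has fewer contracted ends than the invariant on the left. Hence these formulas determine all the invariants.
\end{theo}

\begin{rem}
One can picture the formula as follows, although the proof does not use this. Move the constraint of the end $0$ far from the others. The first sum in $a_\rho$ stands for rigid curves that send an end towards it in direction $\rho$. The second stands for marked vertices that lie far out on an end of $\Xi_i$. The series $W^\sigma$ collects the strings that join these pieces. Strings of this kind are the source of the correction terms in \cite{BM}.
\end{rem}

\begin{proof}
We prove that $W_I^\sigma=\mu_I^\sigma|_{\lambda=0}$. For the proof, take this as the definition of $W$. The first two rules are then clear from Theorem \ref{thm-main}, and we must check \eqref{eq-wall} and the two formulas.

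For a ray $\rho$, put $\ell_\rho=\det(\rho,\cdot)$. The superscripts $+$ and $-$ refer to the adjacent sectors on which $\ell_\rho$ is positive and negative. For $g$ piecewise polynomial on $\Sigma$, put $\delta_\rho g=(g^+-g^-)/\ell_\rho$. If $g$ is piecewise linear, then $\delta_\rho g$ is the weight of $\rho$ in the curve $g\cdot\RR^2$.

\textbf{Step 1: slopes parallel to the ray.} Let $\sigma$ be spanned by $\rho_1,\rho_2$ with $\det(\rho_1,\rho_2)=1$. Then $\lambda/\phi_\sigma(\lambda)=\rho_1/\ell_{\rho_1}(\lambda)-\rho_2/\ell_{\rho_2}(\lambda)$. So \eqref{eq-loc} gives the vector identity
\begin{equation}\label{eq-vec}
\sum_{\rho'}(\delta_{\rho'}g)(\lambda)\,\rho'=(\I g)(\lambda)\,\lambda .
\end{equation}

Fix a ray $\rho$, and let $|I|\geqslant2$. If $v_I$ is a non-negative multiple of $\rho$, then $\mu_I^\pm=0$. Suppose that $v_I=-m\rho$ with $m\geqslant1$. The half-lines from the sector $+$ cross all rays $\rho'$ with $\ell_{\rho'}(v_I)>0$, counterclockwise. Those from the sector $-$ cross all rays with $\ell_{\rho'}(v_I)<0$, clockwise. By \eqref{eq-mures} and \eqref{eq-vec},
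\[
\mu_I^+-\mu_I^-=\Res_y\sum_{\rho'}\det(\rho',v_I)\,(\delta_{\rho'}K_I)(\lambda-yv_I,y)=m\,\ell_\rho(\lambda)\,\Res_y(\I K_I)(\lambda-yv_I,y).
\]
At $\lambda=0$ the last residue is $N_I$. Indeed, if $I$ has a contracted end, this is Proposition \ref{prop-trees} with a free root of slope $-v_I$. Otherwise $K_I$ is constant on $\RR^2$, and both are zero.

\textbf{Step 2: a closed form in one sector.} Let $Z\subset[n]$ be the set of contracted ends. In a given sector, put
\[
E(s)=s-\sum_{i\in Z}f_i^\sigma(\lambda)\frac{s^{k_i}}{k_i!}\eps_i ,\qquad\mu=\sum_I\mu_I^\sigma\eps_I ,
\]
where the second sum omits the sets $\{i\}$ with $i\in Z$. Since $\m$ is nilpotent, $E$ has a polynomial inverse $U$ under composition.

Apply Lemma \ref{lem-cone}(i) to \eqref{eq-Jcone}. Here $T(s)-s=\mu-E(s)$ and $u=U(\mu)$. An integration by parts and a change of variable give
\begin{equation}\label{eq-Jint}
\sum_IJ_{I,k}^\sigma\,\eps_I=\int_0^{u}\frac{s^{k+1}}{(k+1)!}E'(s)\,ds=\int_{E(0)}^{\mu}\frac{U(s)^{k+1}}{(k+1)!}\,ds .
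\end{equation}
The polynomials $E$ and $U$ involve only the $\eps_i$ with $v_i=0$. So for $v_I\neq0$ the lower limit does not affect the coefficient of $\eps_I$, and
\begin{equation}\label{eq-exp}
\mu_I^\sigma+\sum_kJ^\sigma_{I,k}z^{-k-1}=\Big[\int_0^\mu e^{U(s)/z}ds\Big]_I .
\end{equation}

\textbf{Step 3: crossing the ray.} Substitute $\lambda=\eta\lambda_0$, where $\lambda_0\in\QQ^2$ satisfies $\ell_\rho(\lambda_0)=1$. We use Lemma \ref{lem-hopf} in $A[\eta^{\pm1}]$, with $\partial\eta=0$ and $\partial\eps_I=\ell_\rho(v_I)\eps_I$. Note that
\begin{equation}\label{eq-Hcoef}
[\Hf_a(W)]_I=\Big[\int_0^We^{\ell_\rho(v_I)a(s)}ds\Big]_I .
\end{equation}
Let $c$ be the sum of the terms of $\mu^+-\mu^-$ with $\ell_\rho(v_I)=0$.

If $\ell_\rho(v_I)\neq0$, the second equation of Theorem \ref{thm-main} says that the left side of \eqref{eq-exp} has the same value in the two sectors at $z=\eta/\ell_\rho(v_I)$. By \eqref{eq-Hcoef}, this means that
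\[
\Hf_{U^+/\eta}(\mu^+)=\Hf_{U^-/\eta}(\mu^-)+c .
\]
Parts (iii) and (ii) of Lemma \ref{lem-hopf} turn this into
\begin{equation}\label{eq-cross}
\mu^-=\Hf_\alpha(\mu^+-c),\qquad\alpha(s)=\frac{U^+(s+c)-U^-(s)}{\eta}.
\end{equation}

We now let $\eta$ go to $0$. For $i\in Z$ we have $f_i^\pm=O(\eta)$ and $f_i^+-f_i^-=w_i(\rho)\eta+O(\eta^2)$. Hence
\[
U^\pm(s)=s+\sum_{i\in Z}f_i^\pm\frac{s^{k_i}}{k_i!}\eps_i+O(\eta^2).
\]
By Step 1, $c$ is $\eta$ times the first sum in $a_\rho$, up to $O(\eta^2)$. So $\alpha$ is polynomial in $\eta$ and $\alpha|_{\eta=0}=a_\rho$. At $\eta=0$, equation \eqref{eq-cross} reads $W^-=\Hf_{a_\rho}(W^+)$, and hence also $W^+=\Hf_{-a_\rho}(W^-)$. By \eqref{eq-Hcoef}, these two identities give \eqref{eq-wall} for $\ell_\rho(v_I)>0$ and $\ell_\rho(v_I)<0$ respectively.

\textbf{Step 4: the end $0$.} If the end $0$ carries a point, then by \eqref{eq-root} the invariant is the value of $J_{[n],k}^\sigma$ at $\lambda=0$. There $U(s)=s$, and \eqref{eq-Jint} gives the first formula.

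If it carries $C$, then \eqref{eq-root} is the intersection of $f_C$ with the curve cut out by the degree one part of $J_{[n],k}$. This equals $\sum_\rho f_C(\rho)\,(\delta_\rho J_{[n],k})(0)$. So we need $J^+_{[n],k}-J^-_{[n],k}$ modulo $\eta^2$.

The quantities $E^\pm(0)$, $c$ and $U^\pm(0)$ are all $O(\eta)$. Modulo $\eta^2$, we may therefore replace the lower limit in \eqref{eq-Jint} by $c$ in the sector $+$, and by $0$ in the sector $-$. Since $v_{[n]}=0$, elements of the image of $\partial$ have no term in $\eps_{[n]}$. By Lemma \ref{lem-hopf}(i) and \eqref{eq-cross}, we may thus replace the upper limit $\mu^-$ by $\mu^+-c$. Modulo $\eta^2$ we obtain
\[
J^+_{[n],k}-J^-_{[n],k}\equiv\Big[\int_0^{\mu^+-c}\frac{U^+(s+c)^{k+1}-U^-(s)^{k+1}}{(k+1)!}\,ds\Big]_{[n]}\equiv\eta\Big[\int_0^{W^+}\frac{s^k}{k!}\,a_\rho(s)\,ds\Big]_{[n]} .
\]
This is the second formula. By Lemma \ref{lem-hopf}(i), we may use $W^-$ in place of $W^+$.
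\end{proof}

\subsection{Computations in the plane}

Let $X_j$ be the sum of the $\eps_i$ over the ends of slope $e_j$, and put $W_0=X_1+X_2+X_3$. Dividing by $(d!)^3$ amounts to taking the coefficient of $(X_1X_2X_3)^d$. For $m=(m_1,m_2,m_3)$, write $|m|=\sum m_j$, $m!=\prod m_j!$ and $v_m=\sum m_je_j$. We cut out the line by the symmetric function
\[
f_L(v_m)=\tfrac13|m|-\min m .
\]
Thus $f_L(e_j)=\frac13$ and $f_L(-e_j)=\frac23$.

A simple point with variable $p$ contributes $pX_j$ to $a_{-e_j}$. By \eqref{eq-wall}, the part of $W$ that involves this insertion and no other is $pX_1X_2$ throughout the first quadrant. This quadrant contains $e_3$ and is bounded by $-e_1$ and $-e_2$.

\begin{expl}
We compute $\ang{\psi^3L,P,P}_2$. The non-zero $a_\rho$ are $a_{-e_1}=(p_1+p_2)X_1$, $a_{e_3}=p_1p_2X_1X_2$ and their cyclic permutations. The three rays $e_j$ contribute $3\cdot\frac13\cdot[X_1X_2X_3^2]\,W_0^4/4!=\frac12$. The three rays $-e_j$ contribute $3\cdot\frac23\cdot2\cdot[X_2X_3^2]\,W_0^3/3!=2$. The total is $\frac52$, which is the value found in \cite{BM}.
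\end{expl}

The next family has two lines with arbitrary powers of $\psi$, so it goes beyond the recursions of \cite{BM}.

\begin{coro}\label{cor-two}
For $a+b=3d-2$, the invariant $\ang{\psi^aL,\psi^bL,P}_d$ equals
\[
\boxed{\frac{\binom{3d-2}{a}}{d!\,(d-1)!^2}+\sum_{m}\frac{\big(\max m-\frac{b+1}3\big)(b+1-\min m)+2(d-m_1)(m_1-\min m)}{\prod_{j=1}^3m_j!\,(d-m_j)!},}
\]
where $m$ runs over the triples in $\{0,\dots,d\}^3$ with $|m|=b+1$.
\end{coro}

\begin{proof}
Take $\psi^aL$ as the end $0$. Let $\eps$ and $p$ be the variables of $\psi^bL$ and $P$. Let $I$ consist of the insertion $\psi^bL$ and some free ends, of any slopes. By \eqref{eq-wall}, $W_I^\sigma$ vanishes unless there are $b+1$ free ends. In that case it is the intersection number of $L$ with a half-line from $\sigma$ in direction $v_I$, which is $f_L(v_I)-f_L^\sigma(v_I)$. This has two consequences.
\begin{itemize}[label=$\ast$]
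\item Near $-e_1$, the part of $W$ that involves $\eps$ but not $p$ is $\eps\sum_{|m|=b+1}(m_1-\min m)X^m/m!$.
\item By the first formula of Theorem \ref{thm-plane}, the invariant $\ang{P,\psi^bL}$ with $b+2$ free ends of slopes $v_j$ is $\sum_jf_L(-v_j)$. So if $I$ consists of these two insertions and free ends of type $m$, with $|m|=b+1$ and $v_m\neq0$, then $N_I=\frac23(b+1)+f_L(v_m)=b+1-\min m$.
\end{itemize}
Now apply the second formula of Theorem \ref{thm-plane}. The terms $\eps s^b/b!$ on the rays $e_j$ give $[X_1^{d-1}X_2^{d-1}X_3^d]\,W_0^{a+b}/(a!\,b!)$, which is the first summand. The terms in $\eps p$ come with the factor $f_L(-v_m)=\max m-\frac{b+1}3$, and give the first part of the sum. The terms $pX_j$ on the rays $-e_j$ give its second part.
\end{proof}

\begin{expl}
For conics, Corollary \ref{cor-two} gives
\[
\ang{\psi^2L,\psi^2L,P}_2=\tfrac{17}2,\qquad\ang{\psi^3L,\psi L,P}_2=6,\qquad\ang{\psi^4L,L,P}_2=\tfrac32 .
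\]
The symmetry in $a$ and $b$ is not visible in the formula, so it provides a check. The three contributions are $2+2+2$ for $(a,b)=(3,1)$, and $2+4+0$ for $(a,b)=(1,3)$.
\end{expl}

\end{document}
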